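\documentclass[a4paper,11pt]{amsart}

\usepackage{amssymb,amsthm}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\zero}{\mathbf{0}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exam}[thm]{Example}
\theoremstyle{remark}
\newtheorem{nota}[thm]{Notation}
\numberwithin{equation}{section}

\begin{document}

\title[Completely scrambled systems with prescribed measures]
{The construction of completely scrambled systems\\ with prescribed invariant measures}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We characterize the Borel automorphisms that are isomorphic to completely scrambled homeomorphisms, up to sets that are null for all invariant measures.
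The homeomorphism can always be taken to be a topologically mixing Cantor system in which every tuple of distinct points is scrambled.
In particular, such systems realize every aperiodic transformation of zero entropy and every metrizable Choquet simplex.
\end{abstract}

\maketitle

\section{Introduction}

By a topological dynamical system $(X,f)$ we mean a homeomorphism $f$ of a compact metric space $(X,d)$.
We speak of a 0-dimensional system or a Cantor system when $X$ is 0-dimensional or a Cantor set, respectively.
The system is {\it completely scrambled} if any two distinct points $x,y\in X$ satisfy
\[
\liminf_{t\to+\infty}d(f^tx,f^ty)=0
\quad\text{and}\quad
\limsup_{t\to+\infty}d(f^tx,f^ty)>0 .
\]
A continuous surjection with this property is injective, so nothing is lost by considering only homeomorphisms.

Pairs of this kind go back to Li and Yorke \cite{LY}.
In 2001, Huang and Ye \cite{HY} gave the first compact completely scrambled systems.
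Such a system has exactly one periodic point, and its entropy is zero by a theorem of Blanchard, Host and Ruette \cite{BHR}.
Fory\'s, Huang, Li and Oprocha \cite{FHLO} found weakly mixing, uniformly rigid examples.
Using graph covers, Shimomura \cite{Sh} constructed completely scrambled Cantor systems that are transitive and not locally equicontinuous in the sense of \cite{GW}.
Boro\'nski, Kupka and Oprocha \cite{BKO} then modified his covers to obtain a topologically mixing one.
These results provide particular examples, and do not tell which measure-preserving systems can occur.
For a single aperiodic ergodic transformation, two related theorems on models are known.
Hochman \cite{Ho} showed that, if the entropy is zero, there is a model in which all pairs are forward recurrent.
Lian, Shao and Ye \cite{LSY} showed that there is always a weakly mixing proximal model.
Neither theorem gives topological mixing or describes the other invariant measures of the model.

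In this paper, we determine what the invariant measures of a completely scrambled system can be, all of them at once.
We prove in Theorem \ref{thm:main} that a Borel automorphism is isomorphic to a completely scrambled system, off sets that are null for all invariant measures, if and only if it has exactly one periodic point, has zero entropy, and satisfies a compactness condition on its invariant measures.
No assumption on the dimension is made.
When the conditions hold, the model can be chosen to be a topologically mixing Cantor system in which every tuple of distinct points is scrambled in both directions of time, and in which every invariant measure except the point mass at the fixed point has full support.
This contains the existence theorems for Cantor systems in \cite{Sh} and \cite{BKO}.
It follows that an aperiodic probability-preserving transformation has a completely scrambled model if and only if its entropy is zero; for an ergodic transformation, the model can have just two ergodic measures.
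It also follows that every metrizable Choquet simplex occurs, with the fixed point at any prescribed extreme point.
An example shows that the compactness condition cannot be omitted.

Several ideas are borrowed.
Our first step is a version, for systems with a fixed point, of Downarowicz's theorem on faces \cite{Do}.
The second step uses Krieger's markers \cite{Kr} and inserts words to force mixing and proximality, in the spirit of Lehrer \cite{Le} and of \cite{LSY}.
Removing asymptotic pairs by an inverse limit of extensions is the scheme of Downarowicz and Lacroix \cite{DL}.
Our extensions come from a random labelling and change the system only over its fixed point, which is why they preserve mixing and the invariant measures.
For the necessity, we show that proximal systems of finite entropy have the small boundary property.
That proof adapts perturbation arguments of Shub and Weiss \cite{SW} and Lindenstrauss \cite{Li}, and the Voronoi tilings of \cite{GLT}.

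\section{Preliminaries}

In this section, we fix the terminology and prove three general lemmas.

\begin{defn}
Let $r\ge2$. A set $Q\subseteq X$ is {\it $r$-scrambled} for $f$ if all pairwise distinct $x_1,\dots,x_r\in Q$ satisfy
\[
\liminf_{t\to+\infty}\max_{i,j}d(f^tx_i,f^tx_j)=0
\quad\text{and}\quad
\limsup_{t\to+\infty}\min_{i\ne j}d(f^tx_i,f^tx_j)>0 .
\]
If the upper limit is always at least $c>0$, then $Q$ is {\it $(r,c)$-scrambled}.
\end{defn}

A system is {\it proximal} if $\liminf_{t\to+\infty}d(f^tx,f^ty)=0$ for all $x,y$.
It is {\it topologically mixing} if, for all non-empty open $U,V$, we have $f^tU\cap V\neq\emptyset$ for all large $t$.
The following lemma is well known; compare \cite{HY}.

\begin{lem}\label{lem:proximal}
A system $(X,f)$ is proximal if and only if its only minimal set is a fixed point $p$.
In this case, for every $r$ and every neighbourhood $W$ of $p$, there is a $\Gamma$ such that, for any $x_1,\dots,x_r\in X$, every interval of $\Gamma$ consecutive integers contains a $t$ with $f^tx_1,\dots,f^tx_r\in W$.
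\end{lem}

\begin{proof}
Proximality of a pair $(x,fx)$ yields a fixed point $p$, and proximality of the pairs $(y,p)$ shows that $p$ lies in every minimal set.
Conversely, if $\{p\}$ is the only minimal set of $X$, then $\{(p,\dots,p)\}$ is the only minimal set of $X^r$.
So every forward orbit in $X^r$ enters the interior of $W^r$, and compactness bounds the entrance time.
The case $r=2$ gives proximality.
\end{proof}

The next lemma is Krieger's marker lemma \cite{Kr}.

\begin{lem}\label{lem:marker}
Let $(Y,S)$ be a 0-dimensional system, let $C$ be a clopen set with no periodic point, and let $N\ge1$.
There is a clopen set $F\subseteq C$ such that $F\cap S^iF=\emptyset$ for $0<i<N$, and $C\subseteq\bigcup_{|i|<N}S^iF$.
\end{lem}

\begin{proof}
Write $C=U_1\cup\dots\cup U_m$ with $U_j$ clopen and $U_j\cap S^iU_j=\emptyset$ for $0<i<N$.
Put $F_1=U_1$ and $F_{j+1}=F_j\cup(U_{j+1}\setminus\bigcup_{|i|<N}S^iF_j)$, and take $F=F_m$.
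\end{proof}

The integers $s$ with $S^sy\in F$ are called the {\it markers} of $y$.
Note that $\nu(F)\le1/N$ for every invariant probability measure $\nu$.

A {\it Borel system} $(\Omega,T)$ is a Borel automorphism of a standard Borel space.
We write $\M(\Omega)$ for its set of invariant probability measures.
An invariant Borel set is {\it full} if it has measure one for every $\mu\in\M(\Omega)$.
An {\it almost Borel isomorphism} between two Borel systems is an equivariant Borel bijection between full sets.
It induces an affine bijection between the sets of invariant measures, and corresponding measures define isomorphic measure-preserving systems.
Periodic points belong to every full set, so they are preserved too.

\begin{defn}
A {\it test algebra} for $(\Omega,T)$ is a countable $T$-invariant algebra $\A$ of Borel sets that separates the points of some full set.
It gives $\M(\Omega)$ the coarsest topology in which $\mu\mapsto\mu(A)$ is continuous for every $A\in\A$; this topology is metrizable.
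We call $\A$ {\it compact} if $\M(\Omega)$ is compact in this topology.
\end{defn}

For a topological dynamical system, the invariant measures carry the weak$^*$ topology.
The clopen sets of a 0-dimensional system form a compact test algebra inducing that topology.
When topologies are given on both sides, we call an almost Borel isomorphism {\it faithful} if the induced bijection of measures is a homeomorphism.

\begin{nota}
Let $\Sigma=(\{0,1\}^{\N})^{\Z}$.
Its points are arrays with rows $i\ge1$ and columns $t\in\Z$, and $x_t$ denotes column $t$ of $x$.
All shift maps are denoted by $\sigma$, and all zero arrays or sequences by $\zero$.
We identify $\{0,1\}^\Z$ with the set of arrays that vanish outside the first row.
A function on $\Sigma$ has {\it radius} $r$ if it depends only on the entries with $i\le r$ and $|t|\le r$.
We fix a sequence $g_1,g_2,\dots$ of locally constant functions $\Sigma\to[-1,1]$ that is dense in the unit ball of $C(\Sigma)$ and in which each term occurs infinitely often.
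\end{nota}

\begin{lem}\label{lem:limit}
Let $\A$ be a compact test algebra for $(\Omega,T)$.
Let $\Phi_k:\Omega\to\Sigma$ $(k\ge0)$ be equivariant maps under which the preimages of clopen sets belong to $\A$, and suppose that
\begin{equation}\label{eq:small}
\mu\{\omega : \Phi_k(\omega)_0\ne\Phi_{k-1}(\omega)_0\}\le4^{-k}\qquad(\mu\in\M(\Omega),\ k\ge1).
\end{equation}
Then $\Phi=\lim_k\Phi_k$ exists on a full set. Put
\begin{equation}\label{eq:beta}
\beta_k=\max_{\mu\in\M(\Omega)}\int g_k\circ\Phi_{k-1}\,d\mu .
\end{equation}
Suppose that $\Phi$ maps a full set injectively into a closed invariant set $W\subseteq\Sigma$.
Suppose also that, for every term $g$ of the sequence $(g_k)$ and every $\lambda\in\M(W)$,
\begin{equation}\label{eq:upper}
\int g\,d\lambda\le\beta_k+o(1)\qquad\text{as $k\to\infty$ with $g_k=g$}.
\end{equation}
Then $\Phi$ is a faithful almost Borel isomorphism from $\Omega$ to $W$.
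\end{lem}

\begin{proof}
The limit exists on a full set by the Borel--Cantelli lemma.
If $g$ has radius $r$ and $|g|\le1$, then $\int|g\circ\Phi-g\circ\Phi_k|\,d\mu\le2(2r+1)4^{-k}$ for all $\mu$.
Hence $\Phi_*$ is continuous, and $\Phi_*\M(\Omega)$ is compact and convex.
By the same estimate, \eqref{eq:upper} gives $\int g\,d\lambda\le\max_\mu\int g\,d\Phi_*\mu$ for every term $g$ of the sequence.
The Hahn--Banach theorem now yields $\M(W)=\Phi_*\M(\Omega)$.
The injective image of the given full set is Borel by the Lusin--Souslin theorem, and is therefore full in $W$.
Finally, $\Phi_*$ is a continuous bijection between compact metrizable spaces.
\end{proof}

\section{Construction}

\begin{thm}\label{thm:main}
For a Borel system $(\Omega,T)$, the following are equivalent.
\begin{enumerate}
\item[(a)] It is almost Borel isomorphic to a completely scrambled system.
\item[(b)] It has exactly one periodic point, all its invariant measures have zero entropy, and it has a compact test algebra.
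\end{enumerate}
If {\rm(b)} holds and a compact test algebra is given, then there is a faithful almost Borel isomorphism from $(\Omega,T)$ to a Cantor system $(X,f)$, with fixed point $p$, that has the following properties.
\begin{enumerate}
\item[(1)] It is topologically mixing, and is not locally equicontinuous.
\item[(2)] For every $r\ge2$, the whole space $X$ is $r$-scrambled for $f$ and for $f^{-1}$.
\item[(3)] Every invariant measure other than $\delta_p$ has full support.
\item[(4)] There are a dense open invariant set $O$ and constants $c_r>0$ such that $O\cup\{p\}$ is full and is $(r,c_r)$-scrambled for $f$ and for $f^{-1}$, for every $r\ge2$.
\end{enumerate}
\end{thm}

In (4), the set $O\cup\{p\}$ cannot be replaced by $X$.
Otherwise $f$ would be a positively expansive homeomorphism, and $X$ would be finite \cite{CK}.

In this section, we assume (b) and construct $(X,f)$; the implication from (a) to (b) is proved in the next section.
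We make three faithful almost Borel isomorphisms in succession:
\[
\begin{array}{ll}
\text{from $\Omega$ to a 0-dimensional system $Y$} & \text{(Lemma \ref{lem:erase})},\\
\text{from $Y$ to a mixing proximal subshift $Z$} & \text{(Lemmas \ref{lem:blocks}--\ref{lem:subshift})},\\
\text{from $Z$ to an inverse limit $X$ of extensions of $Z$} & \text{(Lemmas \ref{lem:label} and \ref{lem:final})}.
\end{array}
\]

\begin{lem}\label{lem:erase}
There is a faithful almost Borel isomorphism from $(\Omega,T)$ to a 0-dimensional system.
\end{lem}

\begin{proof}
Let $q$ be the periodic point, which is fixed, and let $\A$ be the given algebra.
List the members of $\A$ that do not contain $q$ as $A_1,A_2,\dots$, each infinitely often.
Let $\Phi_0(\omega)$ be the array whose $(i,t)$ entry is $1_{A_i}(T^t\omega)$.
We shall erase the parts of these arrays that have unwanted statistics.

Suppose that $\Phi_{k-1}$ has been defined.
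With $\beta_k$ as in \eqref{eq:beta}, put $h=g_k\circ\Phi_{k-1}-\beta_k$ and $h_m=\sum_{t=0}^{m-1}h\circ T^t$. Note that $|h|\le2$.
The functions $u_m(\mu)=\int(h_m/m)^+d\mu$ are continuous on $\M(\Omega)$ and satisfy $u_{2m}\le u_m$.
The integral of $h$ over any invariant set is non-positive, because normalized restrictions to invariant sets belong to $\M(\Omega)$.
So $u_m\to0$ pointwise by the ergodic theorem.
By Dini's theorem, we can fix $m$ with $u_m\le\eta:=4^{-k}/(10k^2)$ on $\M(\Omega)$.
Choose $n=n_k\ge4km$, with $n_k\ge n_{k-1}$ if $k>1$, and let
\[
B_k=\{\omega : h_n(T^t\omega)>n/k\text{ for some }|t|\le kn\}\in\A .
\]
With $v=(h_m/m)^+$, we have $h_n\le\sum_{t=0}^{n-1}v\circ T^t+2m$.
Thus $\sum_{|t|\le(k+1)n}v\circ T^t\ge n/(2k)$ on $B_k$, and Markov's inequality gives $\mu(B_k)\le10k^2\eta=4^{-k}$ for every $\mu$.
Define $\Phi_k(\omega)$ from $\Phi_{k-1}(\omega)$ by setting the first $k$ entries of column $t$ equal to $0$ whenever $T^t\omega\in B_k$.
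Then \eqref{eq:small} holds, and $\Phi_k(q)=\zero$.

The limit $\Phi$ exists everywhere, since entries never increase. Let $Y$ be the closure of $\Phi(\Omega)$.
On a full set, $\omega$ lies in only finitely many $B_k$, and then $\Phi(\omega)_0$ and $\Phi_0(\omega)_0$ agree in all but finitely many rows.
Each $A_i$ is listed infinitely often, so $\Phi$ is injective on a full set.

It remains to check \eqref{eq:upper}.
Let $g=g_k$ have radius $r\le k$, and write $n=n_k$. Fix $\omega$, and put
\[
J=\{t : T^t\omega\in B_j\text{ for some }j\ge k\}.
\]
This is a union of intervals of length greater than $2kn$.
In the columns of $J$, the first $k$ rows of $\Phi(\omega)$ vanish. In the other columns, $\Phi(\omega)$ agrees with $\Phi_{k-1}(\omega)$.
Cut $\Z$ into intervals $I$ of length $n$, and consider $\sum_{t\in I}g(\sigma^t\Phi(\omega))$.
If the $r$-neighbourhood of $I$ lies in $J$, the sum is $ng(\zero)\le n\beta_k$.
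If that neighbourhood misses $J$, the sum is at most $n(\beta_k+1/k)$, by the definition of $B_k$.
Otherwise the neighbourhood contains an endpoint of a maximal interval of $J$, and the sum is at most $n(\beta_k+2)$.
A window of length $L$ contains at most $L/(kn)+4$ such endpoints, and each affects at most three intervals $I$. Hence
\[
\sum_{t=0}^{L-1}g(\sigma^ty)\le L(\beta_k+7/k)+O(1)\qquad(L\to\infty)
\]
uniformly for $y\in\Phi(\Omega)$, and by continuity for $y\in Y$.
This gives \eqref{eq:upper}, and Lemma \ref{lem:limit} applies.
\end{proof}

Write $(Y,S)$ for the system just obtained, and $q$ again for its only periodic point.
By the variational principle, its topological entropy is zero.
Until Lemma \ref{lem:subshift}, we assume that $\M(Y)\ne\{\delta_q\}$.

Choose clopen partitions $P_k$ of $Y$ with mesh tending to zero, and non-empty clopen sets $C_1\subseteq C_2\subseteq\cdots$ with union $Y\setminus\{q\}$.
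We define new continuous equivariant maps $\Phi_k:Y\to\{0,1\}^\Z$ with $\Phi_k(q)=\zero$, and we write $Z_k=\Phi_k(Y)$.
Start with $\Phi_0\equiv\zero$, $N_0=1$ and $D_0=0$.

Suppose that $\Phi_{k-1}$ has been defined, and let $\beta_k$ be as in \eqref{eq:beta} with $Y$ in place of $\Omega$.
Limits of empirical measures are invariant, so there is a $K_k\ge1$ such that, for all $z\in Z_{k-1}$ and all finite intervals $I$,
\begin{equation}\label{eq:K}
\sum_{t\in I}g_k(\sigma^tz)\le(\beta_k+1/k)|I|+K_k .
\end{equation}
Put $d_k=D_{k-1}+4^{k+2}$ and $D_k=d_k+4^k+1$, and call $s_k=0^{4^k}10^{4^k}$ the {\it separator}.
For a positive integer $N$, code the $P_k$-names of orbit segments over $[-N,N]$ injectively by non-empty binary words of a common length.
Since the entropy is zero, this length can be taken to be $o(N)$.
For each name $u$, form the word
\[
b_k(u)=s_k\,w_1\,s_k\,w_2\,s_k\cdots s_k\,w_e\,s_k ,
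\]
whose {\it items} $w_1,\dots,w_e$ are, in this order:
\begin{itemize}
\item all words $a0^nb$, where $a$ and $b$ are non-empty words of $Z_{k-1}$ of length at most $k$ and $4^k\le n<4^{k+1}$, in a fixed order;
\item the {\it header} $0^{d_k}10^{d_k}$;
\item the letters of the code of $u$, each as a separate item.
\end{itemize}
The length $\ell_k$ of $b_k(u)$ does not depend on $u$ and is $o(N)$. We can therefore fix $N=N_k$ so that
\begin{equation}\label{eq:N}
\ell_k+4N_{k-1}+K_k\le4^{-k}N_k .
\end{equation}
Apply Lemma \ref{lem:marker} to $C_k$ and $N_k$ to obtain the markers of {\it level} $k$.
Define $\Phi_k(y)$ from $\Phi_{k-1}(y)$ as follows.
For each marker $s$ of level $k$, overwrite the interval $[s,s+\ell_k)$ with $b_k(u)$, where $u$ is the $P_k$-name of $y$ over $[s-N_k,s+N_k]$.
We call this interval, with the word written on it, a {\it block of level $k$} of $y$.
Blocks of the same level are disjoint, and \eqref{eq:small} follows from \eqref{eq:N}.

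\begin{lem}\label{lem:blocks}
The following hold for every $k\ge1$ and $y\in Y$.
\begin{enumerate}
\item[(i)] In $\Phi_k(y)$, the word $0^{d_k}10^{d_k}$ occurs only as the header of a block of level $k$, and every $1$ has another $1$ within distance $D_k$.
\item[(ii)] If $k\ge2$, a word of $Z_k$ that begins and ends with $1$ and does not contain $0^{4^k}$ is a word of $Z_{k-1}$.
\item[(iii)] Every word of $Z_k$ of length $8N_k$ contains $0^{4^k}$.
\item[(iv)] In an interval of length $L\ge4^k$, the blocks of level $k$ of $y$ contain at most $3kL4^{-k}$ ones.
\end{enumerate}
\end{lem}

\begin{proof}
(i) We use induction on $k$.
Every item other than the header has length at most $4^{k+1}+2k$, and every separator is adjacent to such an item.
So each $1$ in a block of level $k$, except the centre of the header, has another $1$ within distance $4^{k+2}$.
A $1$ outside these blocks has another $1$ within distance $D_{k-1}$ in $\Phi_{k-1}(y)$.
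If that one is overwritten, then the first or last $1$ of the overwriting block is within distance $D_{k-1}+4^k+1\le d_k$.
Finally, the centre of a header is at distance $D_k$ from the $1$ of an adjacent separator.

(ii) A block consists of {\it clusters}, each of which is a word of $Z_{k-1}$ of length at most $k$ or a single $1$, preceded and followed by at least $4^k$ zeros of the block.
An occurrence of the given word either misses all blocks of level $k$ or lies in one cluster.
The letter $1$ occurs in $Z_{k-1}$, because $C_{k-1}\neq\emptyset$.

(iii) Write $N=N_k$ and consider $\Phi_k(y)$ on $[0,8N)$.
If $y$ has a marker of level $k$ in $[0,7N]$, its block begins with $0^{4^k}$.
Otherwise $S^ty\notin C_k$ for $t\in[N,6N]$.
Then there is no marker of any level $j\le k$ in $[N,6N]$, and $\Phi_k(y)$ vanishes on $[2N,6N]$.

(iv) The interval meets at most $L4^{-k}+2\le3L4^{-k}$ clusters.
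\end{proof}

\begin{nota}
Call $y$ {\it good} if, for all large $j$, no block of level $j$ of $y$ meets $[-2N_{j-1},2N_{j-1}]$.
Let $Y^*$ be the set of points all of whose iterates are good.
For a given $j$, the condition fails on a set of measure at most $(\ell_j+4N_{j-1})/N_j\le4^{-j}$, so $Y^*$ is full.
For $y\in Y^*$, the limit $\Phi(y)=\lim_k\Phi_k(y)$ exists, and
\begin{equation}\label{eq:agree}
\Phi(y)=\Phi_k(y)\quad\text{on }[-2N_k,2N_k]\quad\text{for all large }k .
\end{equation}
Let $Z$ be the closure of $\Phi(Y^*)$.
By \eqref{eq:agree}, each word of $Z$ is a word of $Z_k$ for all large $k$.
\end{nota}

\begin{lem}\label{lem:iso}
The map $\Phi$ is a faithful almost Borel isomorphism from $Y$ to $Z$.
\end{lem}

\begin{proof}
Let $y,y'\in Y^*$ satisfy $y\ne q$ and $\Phi(y)=\Phi(y')$.
For large $k$ we have $y\in C_k$, so $y$ has a marker $s$ of level $k$ with $|s|<N_k$.
Its block lies in $[-2N_k,2N_k]$, and by \eqref{eq:agree} the same word occurs at the same place in $\Phi_k(y')$.
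By Lemma \ref{lem:blocks}(i), $s$ is also a marker of $y'$, and the two codes agree.
Hence $y$ and $y'$ lie in the same member of $P_k$ for all large $k$, and $y=y'$.
So $\Phi$ is injective on $Y^*$.

We now check \eqref{eq:upper}.
Let $g=g_k$ have radius $r$, let $z\in Z$, and let $4^m\le L<4^{m+1}$ with $m\ge k$.
Remove the initial and final zeros of the word $z|_{[0,L)}$.
If anything remains, it is a word of $Z_j$ for large $j$, and hence of $Z_m$ by repeated use of Lemma \ref{lem:blocks}(ii).
So there is a $y\in Y$ such that $z|_{[0,L)}$ is obtained from $\Phi_m(y)|_{[0,L)}$ by setting an initial and a final segment equal to zero.

Let $E\subseteq[0,L)$ consist of these two segments and of the positions covered by blocks of $y$ of levels $k,\dots,m$.
It is a union of at most
\[
2+\sum_{j=k}^m(L/N_j+2)\le c:=2L/N_k+2m+2
\]
intervals.
On $[0,L)\setminus E$, the point $z$ agrees with $\Phi_{k-1}(y)$.
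On $E$, it has at most $3L\sum_{j\ge k}j4^{-j}$ ones, by Lemma \ref{lem:blocks}(iv).
Replacing these ones by zeros changes $\sum_{t=0}^{L-1}g(\sigma^tz)$ by at most $2(2r+1)$ for each.
After this replacement, $[0,L)$ splits into at most $2c+1$ intervals, on each of which the sequence agrees with a point of $Z_{k-1}$, namely $\Phi_{k-1}(y)$ or $\zero$.
We apply \eqref{eq:K} to each interval, with an additional error of at most $4r$ from its ends, and get
\[
\sum_{t=0}^{L-1}g(\sigma^tz)\le(\beta_k+1/k)L+(2c+1)(K_k+4r)+6(2r+1)L\sum_{j\ge k}j4^{-j}.
\]
Since $m=O(\log L)$, every $\lambda\in\M(Z)$ satisfies
\[
\int g\,d\lambda\le\beta_k+\frac1k+\frac{4(K_k+4r)}{N_k}+6(2r+1)\sum_{j\ge k}j4^{-j}.
\]
By \eqref{eq:N}, this is \eqref{eq:upper}, and Lemma \ref{lem:limit} applies.
\end{proof}

\begin{lem}\label{lem:subshift}
Whether or not $\M(Y)=\{\delta_q\}$, there is a faithful almost Borel isomorphism from $Y$ to a subshift $Z\ne\{\zero\}$ with fixed point $\zero$ that is proximal and topologically mixing, and on which every invariant measure other than $\delta_\zero$ has full support.
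\end{lem}

\begin{proof}
Suppose first that $\M(Y)\ne\{\delta_q\}$, and take $Z$ as above.
Let $w$ be a word of $Z$ that does not contain $0^{4^k}$.
After its initial and final zeros are removed, it is a word of $Z_k$ by Lemma \ref{lem:blocks}(ii).
So $|w|<8N_k+2\cdot4^k$ by Lemma \ref{lem:blocks}(iii).
Thus every point of $Z$ has arbitrarily long runs of zeros, and $Z$ is proximal by Lemma \ref{lem:proximal}.

Let $y\in Y^*\setminus\{q\}$; such points exist by our assumption.
As in the previous proof, $\Phi(y)$ contains a whole block of level $k$ for every large $k$.
If $a$ and $b$ are words of $Z$, they are words of $Z_{k-1}$ for all large $k$.
Hence $\Phi(y)$ contains $a0^nb$ for all large $n$.
This shows that $Z$ is mixing and that the orbit of $\Phi(y)$ is dense.
Every invariant measure other than $\delta_\zero$ gives positive mass to $\Phi(Y^*\setminus\{q\})$, and so has full support.

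If $\M(Y)=\{\delta_q\}$, let $Z$ consist of the binary sequences in which every word of length $n$ has at most $1+\log_2n$ ones, for all $n\ge1$.
Its only invariant measure is $\delta_\zero$, so it is proximal, and $q\mapsto\zero$ is the required isomorphism.
For words $a,b$ of $Z$, the sequence $\cdots00\,a\,0^n\,b\,00\cdots$ belongs to $Z$ for all large $n$, so $Z$ is mixing.
\end{proof}

An infinite subshift always has asymptotic pairs.
The next lemma separates them by adding a new row, and it changes the space only over $\zero$.

\begin{lem}\label{lem:label}
Let $Z\ne\{\zero\}$ be a proximal subshift of zero entropy over a finite alphabet, with fixed point $\zero$, and let $n\ge1$.
There is a continuous equivariant map $H:Z\setminus\{\zero\}\to\{0,1,\dots,n\}^\Z$ with the following properties.
\begin{enumerate}
\item[(i)] If $(\zero,w)$ lies in the closure $Z'$ of the graph of $H$, then $w$ has at most $2n$ non-zero symbols.
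\item[(ii)] If $r\le n$ and $z_1,\dots,z_r\in Z\setminus\{\zero\}$ are pairwise distinct, then there are infinitely many $t>0$, and infinitely many $t<0$, such that $H(z_i)_t=i$ for all $i$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $\rho(z,t)$ be the distance from $t$ to the nearest position at which $z$ is non-zero.
We shall define integers $0=R_0<R_1<\cdots$ and continuous equivariant maps $H_k:Z\to\{0,\dots,n\}^\Z$, and put
\[
H(z)_t=\begin{cases}H_k(z)_t&\text{if }R_{k-1}<\rho(z,t)\le R_k,\\0&\text{if }\rho(z,t)=0.\end{cases}
\]
This map is equivariant. It is continuous on $Z\setminus\{\zero\}$, because $\rho(\cdot,t)$ is finite and locally constant there.

Suppose that $R_{k-1}$ has been defined. Put $m=m_k=R_{k-1}+1$ and $b=n(2m+1)$.
By Lemma \ref{lem:proximal}, there is a $\Gamma$ such that, for any $n$ points of $Z$, every interval of $\Gamma$ integers contains a time at which $\rho>R_{k-1}$ for all of them.
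Let $N>8\max\{m,\Gamma\}$ be a multiple of $8$, to be chosen large, and set $R_k=2N$.
Take markers from Lemma \ref{lem:marker} for $N$ and $C=\{z:z_0\ne0\}$.

The {\it state} $\theta(z,t)$ consists of the word $z|_{[t-3N,t+3N]}$ and the set of $j\in[-3N,3N]$ for which $t+j$ is a marker of $z$.
There are finitely many states.
Give each state $\theta$ a label $\kappa(\theta)\in\{0,\dots,n\}$, uniformly and independently at random. Define
\[
H_k(z)_t=\begin{cases}\kappa(\theta(z,t))&\text{if }\#\{a:|a|\le m,\ \kappa(\theta(z,t+a))\ne0\}\le n,\\0&\text{otherwise.}\end{cases}
\]
Whatever the labels are,
\begin{equation}\label{eq:sparse}
\text{any $m+1$ consecutive symbols of $H_k(z)$ include at most $n$ non-zero ones.}
\end{equation}

Call $(z_1,\dots,z_r)$, with $r\le n$, {\it admissible} if the words $z_i|_{[-N,N]}$ are non-zero and pairwise distinct.
Let $I$ be one of the integer intervals $[N/4,N/2]$ and $[-N/2,-N/4]$.
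We claim that, for large $N$, the labels can be chosen so that for every admissible tuple and both choices of $I$,
\begin{equation}\label{eq:success}
\text{some $t\in I$ satisfies $\rho(z_i,t)>R_{k-1}$ and $H_k(z_i)_t=i$ for all $i$.}
\end{equation}

Fix an admissible tuple and $I$. We make two observations.
First, for fixed $t\in I$, the states $\theta(z_1,t),\dots,\theta(z_r,t)$ are distinct, since they record the words on $[-N,N]$.
Second, for fixed $i$, the states $\theta(z_i,t')$ are distinct as $t'$ ranges over the $m$-neighbourhood of $I$.
Indeed, $z_i$ has a marker in $(-2N,2N)$, so each of these states records a marker.
If two of them were equal, $z_i$ would have two markers at distance less than $N$.

For $t\in I$, let $\Theta_t=\{\theta(z_i,t+a):1\le i\le r,\ |a|\le m\}$.
This set has at most $b$ elements, and by the second observation each state lies in $\Theta_t$ for at most $b$ values of $t$.
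At least $N/(8\Gamma)$ times $t\in I$ satisfy $\rho(z_i,t)>R_{k-1}$ for all $i$.
Among these, we can greedily select at least $N/(8\Gamma b^2)$ times for which the sets $\Theta_t$ are pairwise disjoint.

For a selected $t$, let $E_t$ be the event that $\kappa(\theta(z_i,t))=i$ for all $i$ and that $\kappa$ vanishes on the rest of $\Theta_t$.
By the first observation, $E_t$ has probability at least $(n+1)^{-b}$.
On $E_t$, the second observation shows that for each $i$ at most $r$ of the labels $\kappa(\theta(z_i,t+a))$, $|a|\le m$, are non-zero. Hence $H_k(z_i)_t=i$.
The selected events are independent, so \eqref{eq:success} fails with probability at most $e^{-cN}$, where $c=(n+1)^{-b}/(8\Gamma b^2)$ does not depend on $N$.

The event \eqref{eq:success} depends on the tuple only through the words and the markers of the $z_i$ in $[-4N,4N]$.
Each point has at most nine markers there.
If $Z$ has $W_N$ words of length $8N+1$, the number of events is therefore at most
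\[
2n\bigl(W_N(8N+2)^9\bigr)^n=e^{o(N)},
\]
because the entropy is zero. A union bound proves the claim.
Fix such an $N$ and such labels; this completes the induction.

Pairwise distinct non-zero points $z_1,\dots,z_r$ form an admissible tuple at all large stages $k$.
At a time $t$ given by \eqref{eq:success}, we also have $\rho(z_i,t)\le2N=R_k$, so $H(z_i)_t=i$.
Since $N\to\infty$ with $k$, this proves (ii).

For (i), let $z_j\to\zero$ and $H(z_j)\to w$, and fix $L$.
The functions $\rho(z_j,\cdot)$ are $1$-Lipschitz and tend to infinity on $[-L,L]$.
Both $R_k-R_{k-1}$ and $m_k$ tend to infinity.
So, for large $j$, the definition of $H(z_j)$ on $[-L,L]$ involves at most two maps $H_k$, and these have $m_k\ge2L$.
Now (i) follows from \eqref{eq:sparse}.
\end{proof}

The set $Z'$ in this lemma is a subshift over the product alphabet.
By the continuity of $H$, its projection onto $Z$ is a homeomorphism over $Z\setminus\{\zero\}$.
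By (i), every point over $\zero$ tends to the zero sequence under the shift.
Thus the fibre over $\zero$ contains no minimal set except $\{\zero\}$, and carries no invariant measure except $\delta_\zero$.
It follows that $Z'$ is proximal and, by the variational principle, has zero entropy. So the lemma can be applied again.

Let $Z^{(1)}$ be the subshift $Z$ of Lemma \ref{lem:subshift}, which has zero entropy by the variational principle.
Let $Z^{(n+1)}$ be obtained from $Z^{(n)}$ by Lemma \ref{lem:label} with parameter $n$.
Let $(X,f)$ be the inverse limit, let $\pi_n:X\to Z^{(n)}$ be the projections, and put $p=(\zero,\zero,\dots)$.

\begin{lem}\label{lem:final}
The map $\pi_1$ is a faithful almost Borel isomorphism, and $(X,f)$ is a Cantor system with properties {\rm(1)--(4)}.
\end{lem}

\begin{proof}
Let $O=\pi_1^{-1}(Z\setminus\{\zero\})$.
This set is open and invariant, and $\pi_1$ maps it homeomorphically onto $Z\setminus\{\zero\}$.
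By induction and the definition of $Z^{(n+1)}$ as the closure of a graph, $\pi_n(O)$ is dense in $Z^{(n)}$ for each $n$. So $O$ is dense in $X$.
An invariant measure on $X\setminus O$ projects to $\delta_\zero$ on $Z^{(1)}$, and inductively on every $Z^{(n)}$, so it is $\delta_p$.
Hence $O\cup\{p\}$ is full, and $\pi_1$ is an almost Borel isomorphism. It is faithful because it is continuous.

Mixing and property (3) pass from $Z$ to $X$ through the dense open set $O$.
A mixing system with more than one point has no isolated point, so $X$ is a Cantor set.
Such a system also has no equicontinuity point, and has a point with dense orbit.
That point is not an equicontinuity point of its own orbit closure, which means that the system is not locally equicontinuous.

The only minimal set of $X$ is $\{p\}$, so Lemma \ref{lem:proximal} gives the lower limits in (2), in both directions of time.
Let $x_1,\dots,x_r\in X$ be distinct, and choose $n\ge r$ such that the points $\pi_nx_i$ are distinct.
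At most one of them is $\zero$, and for that one the row added in $Z^{(n+1)}$ has finite support.
Apply Lemma \ref{lem:label}(ii) to the others.
We find infinitely many positive and infinitely many negative $t$ at which the symbols $(\pi_{n+1}x_i)_t$ are pairwise distinct.
At those times, the points $f^tx_i$ are separated by a positive constant that depends only on $n$. This proves (2).
If all the $x_i$ lie in $O\cup\{p\}$, we can take $n=r$, which proves (4).
\end{proof}

Lemmas \ref{lem:erase}, \ref{lem:subshift} and \ref{lem:final} prove the last assertion of Theorem \ref{thm:main}, and with it the implication from (b) to (a).

\section{Necessity}

A system has the {\it small boundary property} if its topology has a base of open sets whose boundaries are null for every invariant measure.
In this section, $(X,f)$ is a proximal system of any dimension, with fixed point $p$ and finite topological entropy $h$.
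We show that it has the small boundary property.
The first lemma is a substitute for markers.

\begin{lem}\label{lem:section}
For every compact $C\subseteq X\setminus\{p\}$ and every $\varepsilon>0$, there is an open set $U$ such that $C\subseteq\bigcup_{i\in\Z}f^iU$ and $\mu(U)\le\varepsilon$ for all $\mu\in\M(X)$.
\end{lem}

\begin{proof}
Take a continuous $\chi:X\to[0,1]$ that is positive on $C$ and vanishes on an open neighbourhood $W$ of $p$.
Let $N\ge2/\varepsilon$ and $V=\bigcap_{i=0}^{N-1}f^iW$. Define continuous functions
\[
\Lambda_n(x)=\sum_{j=0}^n\max_{0\le i\le j}\chi(f^ix).
\]
Once the sequence $\Lambda_n(x)$ is positive, it increases strictly to infinity.
In that case, let $\tau(x)$ be the least $n$ with $\Lambda_n(x)\ge1$. Consider the open set
\[
U=\bigcup_{n\ge1}f^n\{x\in V:\Lambda_{n-1}(x)<1<\Lambda_{n+1}(x)\}.
\]
For $x\in V$ with $\tau(x)$ defined, the displayed inequalities hold for $n=\tau(x)$, and they can hold only for $n=\tau(x)$ and $n=\tau(x)-1$.
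By Lemma \ref{lem:proximal}, each point of $C$ has a backward iterate $x\in V$, and then $f^{\tau(x)}x\in U$. This proves the first assertion.

Let
\[
E=\{x:\chi(fx)>0\text{ and }\chi(f^{-i}x)=0\text{ for }0\le i<N\}.
\]
The sets $E,fE,\dots,f^NE$ are disjoint, so $\mu(E)\le1/N$.
The set $E'=\bigcup_nf^n(E\cap\{\tau=n\})$ therefore has measure at most $1/N$.
If $x\in V$ and $\tau(x)$ is defined, let $j\ge0$ be least with $\chi(f^{j+1}x)>0$.
Then $f^jx\in E$ and $\tau(x)=j+\tau(f^jx)$, so $f^{\tau(x)}x\in E'$.
Thus $U\subseteq E'\cup f^{-1}E'$, and $\mu(U)\le2/N$.
\end{proof}

\begin{lem}\label{lem:perturb}
For every $\delta>0$, the functions $\psi\in C(X)$ with $\mu\{\psi=0\}\le3\delta$ for all $\mu\in\M(X)$ are dense in $C(X)$.
\end{lem}

\begin{proof}
It suffices to approximate a function $\varphi$ with $\varphi(p)\ne0$ to within a given $\eta$, where $0<\eta<|\varphi(p)|$.
The compact set $C=\{|\varphi|\le\eta\}$ does not contain $p$.

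Choose $\gamma\in(0,\eta)$ with $2e^{h+1}(\gamma/\eta)^\delta<1$.
For large $n$, there is a set of at most $e^{(h+1)n}$ vectors in $\R^n$ such that every vector $(\varphi(f^jx))_{0\le j<n}$ is within $\gamma$ of one of them in the maximum norm.
Let $v$ be one of these vectors, and let $(a_0,\dots,a_{n-1})$ be uniformly distributed in $[-\eta,\eta]^n$.
The probability that $|v_j+a_j|\le\gamma$ for at least $\delta n$ indices $j$ is at most $2^n(\gamma/\eta)^{\delta n}$.
By a union bound, we can fix $a_0,\dots,a_{n-1}\in[-\eta,\eta]$ such that
\begin{equation}\label{eq:few}
\#\{0\le j<n:\varphi(f^jx)+a_j=0\}<\delta n\qquad\text{for every }x\in X.
\end{equation}
Extend $(a_j)$ to $\Z$ with period $n$.

Take $U$ from Lemma \ref{lem:section} with $\varepsilon=\delta/n$, and put $X_0=\bigcup_if^iU$.
Let $w\ge0$ be a continuous function with $\{w>0\}=U$.
For $x\in X_0$ and $s\in\Z$, let $J_s(x)$ be the set of $t\in\R$ for which $s$ minimizes
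\[
(t-s)^2+1/w(f^sx)
\]
among all integers, with $1/0=+\infty$.
These sets are closed intervals forming a locally finite cover of $\R$, and any two share at most one point.
Moreover, $J_s(x)$ is empty unless $f^sx\in U$.
Let $c_x(t)$ be the least $s$ with $t\in J_s(x)$, and define
\[
\xi(x)=\int_0^1a_{-c_x(t)}\,dt\qquad(x\in X_0).
\]
If the minimizer for $(x,t)$ is unique, then $c_{x'}(t)=c_x(t)$ for all $x'$ near $x$, since only finitely many $s$ compete and $1/w$ is continuous into $(0,+\infty]$.
So $\xi$ is continuous on $X_0$ by dominated convergence.
Extend $\xi|_C$ to a continuous function $\tilde\xi:X\to[-\eta,\eta]$, and put $\psi=\varphi+\tilde\xi$.
All zeros of $\psi$ lie in $C$, and hence in $B=\{x\in X_0:\varphi(x)+\xi(x)=0\}$.

Call $\{b,\dots,b+n-1\}$ a {\it regular interval} of $x$ if $[b,b+n]\subseteq J_s(x)$ for some $s\equiv b\pmod n$.
Regular intervals of $x$ are pairwise disjoint.
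Since $c_{f^jx}(t)=c_x(t+j)-j$, on a regular interval we have $\xi(f^{b+j}x)=a_j$ for $0\le j<n$.
Let $D$ be the set of $x\in X_0$ for which $\{0,\dots,n-1\}$ is regular, and let $G=X_0\setminus\bigcup_{j=0}^{n-1}f^jD$.
The sets $f^jD$ in this union are disjoint, so \eqref{eq:few} gives
\[
\mu(B\setminus G)\le\delta n\,\mu(D)\le\delta .
\]
Each $J_s(x)$ contains at most $2n$ integers that lie in no regular interval. By the invariance of $\mu$,
\[
\mu(G)=\sum_s\mu\{x\in G:c_x(0)=s\}
=\sum_s\mu\{x\in U:f^{-s}x\in G,\ c_x(-s)=0\}\le2n\,\mu(U).
\]
Thus $\mu(B)\le3\delta$.
\end{proof}

\begin{lem}\label{lem:sbp}
Every proximal system of finite topological entropy has the small boundary property.
\end{lem}

\begin{proof}
Let $\mathcal G_\delta$ be the set of $\psi\in C(X)$ with $\mu\{\psi=0\}<\delta$ for all $\mu\in\M(X)$.
It is dense by Lemma \ref{lem:perturb}.
For $\psi\in\mathcal G_\delta$, the compact sets $\{\mu:\mu\{|\psi|\le\gamma\}\ge\delta\}$ decrease to the empty set as $\gamma\downarrow0$, so one of them is empty.
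Hence $\mathcal G_\delta$ is open.
By Baire's theorem, the functions whose zero sets are null for all invariant measures are dense.
For these functions $\psi$, the sets $\{\psi>0\}$ form the required base.
\end{proof}

If a system has the small boundary property, take a countable base as in the definition, and let $\A$ be the algebra generated by its translates.
Every member of $\A$ has null boundary, so its measure is a weak$^*$ continuous function of the invariant measure.
Thus $\A$ is a compact test algebra, and it induces the weak$^*$ topology.

Now let $(X,f)$ be completely scrambled.
It has exactly one periodic point by Lemma \ref{lem:proximal}.
Every system of positive topological entropy has two distinct points with $d(f^tx,f^ty)\to0$ as $t\to+\infty$ \cite{BHR}, so the entropy of $(X,f)$ is zero.
By Lemma \ref{lem:sbp}, it has a compact test algebra.
These three properties are preserved by almost Borel isomorphisms.
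So (a) implies (b), and the proof of Theorem \ref{thm:main} is complete.

\section{Applications}

The first corollary follows at once from Theorem \ref{thm:main} and Lemma \ref{lem:sbp}.

\begin{cor}\label{cor:top}
Let $(Y,S)$ be a system with zero topological entropy and exactly one periodic point.
Suppose that it is 0-dimensional, or proximal, or more generally has the small boundary property.
Then there is a faithful almost Borel isomorphism from $Y$ to a Cantor system with properties {\rm(1)--(4)}.
In particular, this holds for every completely scrambled system.
\end{cor}

\begin{cor}\label{cor:model}
Let $\mu$ be an invariant probability measure of a Borel system $(\Omega,T)$ for which the periodic points form a null set.
Then $(\Omega,\mu,T)$ is isomorphic to a completely scrambled system with an invariant measure if and only if its entropy is zero.
In that case, the model can be a Cantor system with properties {\rm(1)--(4)}.
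If $\mu$ is also ergodic, the model can have exactly two ergodic measures, namely $\delta_p$ and the copy of $\mu$.
\end{cor}

\begin{proof}
Necessity follows from Theorem \ref{thm:main}.
For the converse, we embed $\Omega$ in $\Sigma$ by means of a countable separating family, and so assume that $\Omega=\Sigma$.
Almost every ergodic component of $\mu$ is non-atomic and has zero entropy.
By inner regularity, the ergodic decomposition is carried by countably many disjoint weak$^*$ compact sets $K_j$ of such measures.
If $\mu$ is ergodic, we use only $K_1=\{\mu\}$.
Let $\Omega_j$ be the set of points that are generic for a member of $K_j$.
These are disjoint invariant Borel sets without periodic points.
The set $\M(\Omega_j)$ consists of the barycentres of probability measures on $K_j$, so it is weak$^*$ compact and its members have zero entropy.

Let $\Omega'$ be the union of the $\Omega_j$ and a new fixed point $q$.
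The finite unions of sets $\Omega_j\cap V$, with $V$ clopen in $\Sigma$, and their complements in $\Omega'$ form a test algebra.
A member of $\M(\Omega')$ has the form $(1-\sum_jt_j)\delta_q+\sum_jt_j\nu_j$ with $\nu_j\in\M(\Omega_j)$.
Any sequence of such measures has a subsequence along which every $t_j$ and every $\nu_j$ converges, and this subsequence converges on the test algebra to a member of $\M(\Omega')$.
So the algebra is compact, and Theorem \ref{thm:main} applies to $\Omega'$.
\end{proof}

For example, a completely scrambled Cantor system can be mixing in the measure-theoretic sense with respect to a measure of full support.

\begin{cor}\label{cor:simplex}
Let $K$ be a non-empty metrizable Choquet simplex, and let $e$ be an extreme point of $K$.
There are a Cantor system $(X,f)$ with properties {\rm(1)--(4)} and an affine homeomorphism from $K$ onto $\M(X)$ that sends $e$ to $\delta_p$.
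\end{cor}

\begin{proof}
If $K$ is a point, apply Theorem \ref{thm:main} to the one-point system.
Otherwise, we use the fact that every such simplex is affinely homeomorphic to $\M(Y)$ for a minimal subshift $(Y,S)$ of zero entropy; see \cite{DS}, with the zero entropy function.
This subshift has no periodic point. We identify $K$ with $\M(Y)$ and collapse the measure $e$ to a fixed point.

Enumerate the clopen subsets of $Y$, and put $V_1=Y$.
Given a clopen set $V_k$ with $e(V_k)>1-2^{-k}$, let $V_{k+1}$ be the clopen set of points whose first $n_k$ iterates visit $V_k$ with frequency greater than $1-2^{-k}$, and visit each of the first $k$ clopen sets with frequency within $1/k$ of its $e$-measure.
By the ergodic theorem, we can choose $n_k\ge k$ so that $e(V_{k+1})>1-2^{-k-1}$.
Along a forward orbit, the visits to $V_{k+1}$ can be covered greedily by disjoint intervals of length $n_k$ that start at such visits.
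In each interval, the proportion of times outside $V_k$ is less than $2^{-k}$. Therefore
\[
\nu(V_{k+1}\setminus V_k)\le2^{-k}\qquad\text{for all }\nu\in K .
\]
So each set $E_j=\bigcup_{k\ge j}V_k$ is approximated in measure by clopen sets, uniformly in $\nu$.
Consequently, $\nu\mapsto\nu(B)$ is continuous on $K$ for every $B$ in the algebra $\mathcal B$ generated by the clopen sets and the translates of the $E_j$.

We have $e(E_j)=1$ for all $j$. The set $E=\bigcap_jE_j$ contains no generic point of any other ergodic measure.
Hence $\Omega_0=Y\setminus\bigcup_tS^tE$ is null for $e$ and conull for every other ergodic measure.
Let $\Omega=\Omega_0\cup\{q\}$, where $q$ is a new fixed point.
Let $\pi:Y\to\Omega$ be the identity on $\Omega_0$ and equal to $q$ elsewhere.
By the ergodic decomposition, $\pi_*:K\to\M(\Omega)$ is an affine bijection, and $\pi_*e=\delta_q$.

The sets $\Omega_0\cap S^t(V\setminus E_j)$, with $V$ clopen, generate a test algebra for $\Omega$.
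The preimage of such a set under $\pi$ differs from $S^t(V\setminus E_j)\in\mathcal B$ by a set that is null for every $\nu\in K$.
Thus $\pi_*$ is continuous, and so it is a homeomorphism and the test algebra is compact.
Theorem \ref{thm:main} applies to $\Omega$.
\end{proof}

The compactness condition in Theorem \ref{thm:main} does not follow from the other two conditions.

\begin{exam}
Let $\T=\R/\Z$. Let $\Omega$ consist of a fixed point and the pairs $(\alpha,x)\in\T^2$ with $\alpha$ irrational, and put $T(\alpha,x)=(\alpha,x+\alpha)$.
This system has one periodic point, and all its invariant measures have zero entropy.
We show that it is not almost Borel isomorphic to any topological dynamical system $(X,f)$.

Consider the set of $\alpha\in\T$ for which $e^{2\pi i\alpha}$ is an eigenvalue of some invariant measure, or equivalently of some ergodic one.
For $\Omega$, it consists of $0$ and the irrationals, so it is not $F_\sigma$, by Baire's theorem.
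For $X$, let $g$ range over a countable dense set of continuous complex functions.
The spectral measure $\varsigma_{\mu,g}$ of $g$ in $L^2(\mu)$ depends weak$^*$ continuously on $\mu$.
So each set $\{(\mu,\alpha):\varsigma_{\mu,g}(\{\alpha\})\ge1/m\}$ is compact in $\M(X)\times\T$.
The set in question is the union of their projections to $\T$, and is $F_\sigma$.
\end{exam}

We close with a question that is not settled here: does every topological dynamical system with zero entropy and exactly one periodic point have a compact test algebra?
By Lemma \ref{lem:erase}, this is a form of the problem on 0-dimensional isomorphic models studied in \cite{DJLQ}.
A positive answer would give, for all such systems, an almost Borel isomorphism to a Cantor system with properties (1)--(4).

\end{document}
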